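\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fg}{{\mathfrak{g}}}
\newcommand{\Ft}{{\mathfrak{t}}}
\newcommand{\Fk}{{\mathfrak{k}}}
\newcommand{\Fs}{{\mathfrak{s}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\ii}{{\mathrm{i}}}

\begin{document}

\title[Products of conjugacy classes]{Products of conjugacy classes\\ and $L^2$--singular dichotomy\\ for all compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected simple Lie group. Wright gave a system of inequalities on root data which implies that a product of conjugacy classes in $G$, or a sum of adjoint orbits, contains an open set. We prove that these inequalities are also necessary.

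We then list the products and sums which contain an open set for the symplectic, even orthogonal and exceptional groups. This completes the classification in all types and proves a conjecture of Gupta and Hare.

Finally we prove $L^2$--singular dichotomy for arbitrary conjugacy classes in every $G$, which Hare and He left open, and we find the exact Sobolev regularity of an absolutely continuous convolution of orbital measures on the Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $G$ be a compact connected simple Lie group and $\Fg$ its Lie algebra. Write $C_x$ for the conjugacy class of $x\in G$ and $O_X$ for the adjoint orbit of $X\in\Fg$. A tuple $(x_1,\ldots,x_k)$ is called \emph{open} if $\prod_{i=1}^k C_{x_i}$ has non-empty interior, and \emph{singular} otherwise. The same words apply to $(X_1,\ldots,X_k)$ and $\sum_{i=1}^k O_{X_i}$. Central elements can be discarded and a single class has no interior, so we always assume that $k\geq 2$ and that no entry is central.

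Wright \cite{Wr} found the open tuples for $SU(m)$ and raised the problem for the other classical groups. Hare \cite{Ha} solved it for $SO(2n+1)$. Our first two theorems solve it in all the remaining types. We state them for groups. They hold in the same words for Lie algebras, and openness is unaffected by passing to a finite cover.

For a classical group, let $H_i$ be the identity component of the centralizer of $x_i$. We write it as a product of blocks according to the eigenspaces of $x_i$, identifying $SO(2)$ with $U(1)$.

\begin{thm}\label{T:classical}
Let $G$ be $Sp(n)$ with $n\geq 3$ or $SO(2n)$ with $n\geq 4$, and let $q_i$ be the largest dimension of an eigenspace of $x_i$ on $\bC^{2n}$. The tuple $(x_1,\ldots,x_k)$ is open if and only if
\begin{equation}\label{E:elig}
\sum_{i=1}^k q_i\leq 2n(k-1)
\end{equation}
and $(H_1,\ldots,H_k)$ is not, up to order, one of the following.

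For $Sp(n)$:
\begin{enumerate}
\item $n=2r$: $(Sp(r)^2,H)$, where $H$ is $Sp(r)^2$, $U(n)$ or $Sp(r)\times Sp(r-1)\times U(1)$;
\item $n=2r+1$: $(Sp(r+1)\times Sp(r),\ Sp(r)^2\times U(1))$;
\item $n=3$: $(K,\ Sp(1)\times U(2))$ and $(K,K,K)$, where $K=Sp(2)\times Sp(1)$;
\item $n=4$: $(Sp(2)^2,\ Sp(2)\times U(2))$, $(K,\ Sp(1)^2\times U(2))$ and $(Sp(2)^2,K,K)$, where $K=Sp(3)\times Sp(1)$.
\end{enumerate}

For $SO(2n)$:
\begin{enumerate}
\setcounter{enumi}{4}
\item $(U(n),H)$, where $H$ is $U(n)$, $U(n-1)\times U(1)$, $SO(n)^2$ with $n$ even, or $SO(4)\times U(2)$ with $n=4$;
\item $n=4$: $(U(4),U(2)^2)$ and $(U(4),U(4),U(4))$, when every $H_i$ is conjugate in $SO(8)$ to a subgroup of $H_1$.
\end{enumerate}
\end{thm}

Fix a maximal torus $T$ with Lie algebra $\Ft$, root system $\Phi$ and Weyl group $\W$. We may assume $x_i\in T$ (or $X_i\in\Ft$). Let $\Phi_i\subset\Phi$ be the root system of the centralizer of $x_i$ (or $X_i$), and put $N_i=\Phi\setminus\Phi_i$. Let $h$ be the Coxeter number of $\Phi$.

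\begin{thm}\label{T:exceptional}
\begin{enumerate}
\item In types $E_6,E_7,E_8$, let $h_i$ be the largest Coxeter number of an irreducible component of $\Phi_i$, with $h_i=0$ if $\Phi_i$ is empty. The tuple is open if and only if
$$\sum_{i=1}^k h_i\leq (k-1)h,$$
with two exceptions, which are singular: pairs in $E_6$ where both $\Phi_i$ have a component $A_5$, and pairs in $E_7$ where one has a component $D_6$ and the other is $A_7$.
\item In type $F_4$ the singular tuples are those of type $(B_4,B_4,B_4)$ and the pairs in which one subsystem is $B_4$ and the other has at least five positive roots.
\item In type $G_2$ the singular tuples are, up to order, those of type $(A_2,A_2)$ and $(A_2,A_1\times A_1)$.
\end{enumerate}
\end{thm}

Let $\mu_i$ be the invariant probability measure on $C_{x_i}$ (or $O_{X_i}$), and put $\mu=\mu_1*\cdots*\mu_k$. This measure is absolutely continuous when the tuple is open, and is carried by a null set otherwise \cite{Ra}; see also \cite[Proposition 2.4]{Ha}.

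\begin{thm}\label{T:dich}
For any conjugacy classes in any compact connected simple Lie group $G$, either $\mu$ is singular to Haar measure or $\mu\in L^p(G)$ for all $1\le p<2+2/h$. In particular $\mu$ is singular or in $L^2(G)$.
\end{thm}

The earlier results are as follows. For powers of a single class or orbit, both the classification and the dichotomy were obtained in \cite{GH1,GHS} for the classical types and in \cite{HJSY} for the exceptional types. For distinct orbits, Gupta and Hare \cite{GH2} classified the open tuples in the classical Lie algebras, apart from the pair $(U(n),U(n-1)\times U(1))$ in $\so(2n)$, $n\geq 6$. They conjectured that this pair is singular, and Theorem \ref{T:classical} confirms it. Wright proved the dichotomy for $SU(m)$. Hare and He \cite{HH}, following a remark of Vergne, deduced the Lie algebra version of Theorem \ref{T:dich} from the Duistermaat--Heckman theorem. The classification of \cite{GH2} and the $L^2$ statement of \cite{HH} pass to the group when each $x_i$ has a logarithm with the same connected centralizer. Outside type $A$ many elements have no such logarithm. The general dichotomy is stated as open in \cite{HH}, and the groups of types $C_n$ and $D_n$ are left open in \cite{Ha}.

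We now state the general results. A subsystem $\Psi\subset\Phi$ is \emph{$\bR$--closed} if it contains every root in its real span. Put $N_\Psi=\Phi\setminus\Psi$, and attach to a tuple the integer
$$\delta=\frac12\min_\Psi\left(\sum_{i=1}^k\min_{\sigma\in\W}|N_i\cap\sigma N_\Psi|-|N_\Psi|\right),$$
where $\Psi$ runs over the $\bR$--closed subsystems of co-rank one. Wright \cite[Theorem 1.3]{Wr} showed that $\delta\geq 1$ implies openness, and remarked that he knew of no case in which this test fails to be sharp. There is none.

\begin{thm}\label{T:criterion}
A tuple in $G$ or in $\Fg$ is open if and only if $\delta\geq 1$.
\end{thm}

The size of $\delta$ also has a meaning. Let $H^s$ denote the $L^2$ Sobolev space of order $s$.

\begin{thm}\label{T:sobolev}
For an open tuple in $G$ or in $\Fg$, we have $\mu\in H^s$ for all $s<\delta-\frac12$. For every open tuple in $\Fg$, we have $\mu\notin H^{\delta-1/2}$.
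\end{thm}

As in \cite{Wr}, we start from the fact that a tuple is open exactly when $G$ acts on $C_{x_1}\times\cdots\times C_{x_k}$ with finite principal stabilizer. The converse to Wright's theorem comes from applying the slice theorem at a well chosen fixed point. For the explicit lists we adapt the comparison of trace forms which Andreev, Vinberg and Elashvili \cite{AVE} used for linear actions. For the dichotomy we express $\mu$ through a multiple Bernoulli series. These series, and the fact that they are piecewise polynomial, are familiar from the study of Witten's volume formula \cite{Wi,Sz,BV}. Our use of them requires no regularity of the $x_i$.

Section \ref{S:roots} contains the proof of Theorem \ref{T:criterion}. Theorems \ref{T:classical} and \ref{T:exceptional} are proved in Sections \ref{S:classical} and \ref{S:exceptional}. Section \ref{S:dich}, which is independent of these two, contains the proofs of Theorems \ref{T:dich} and \ref{T:sobolev}.

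We do not know whether the exponent $\delta-\frac12$ is exact for every tuple in the group, and we do not claim that the range of $p$ in Theorem \ref{T:dich} is optimal for every $G$.

\section{Necessary and sufficient root conditions}\label{S:roots}

Fix an invariant inner product on $\Fg$, and regard roots as real linear forms on $\Ft$, or as vectors in $\Ft$. Let $G$ act on $M=C_{x_1}\times\cdots\times C_{x_k}$ by simultaneous conjugation.

\begin{prop}[{\cite[Propositions 2.1 and 2.2]{Wr}}]\label{P:stab}
The tuple is open if and only if some point of $M$ has finite stabilizer. The same is true for adjoint orbits.
\end{prop}

Indeed, after right translation, the derivative of the product map at $(y_1,\ldots,y_k)$ has image $\sum_i\Ad(y_1\cdots y_{i-1})(1-\Ad y_i)\Fg$. A vector is orthogonal to this image exactly when it is fixed by all the $y_i$, and Sard's theorem does the rest.

For small $t>0$, the elements $X_i$ and $\exp(tX_i)$ have the same connected centralizer, and in a matrix group they have the same eigenspaces. So it suffices to prove Theorems \ref{T:classical}, \ref{T:exceptional} and \ref{T:criterion} for groups.

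We use two standard facts about an isometric action of a compact Lie group on a connected manifold \cite[Chapters IV and VI]{Br}. If $y$ has stabilizer $K$ and $V$ is the normal space to its orbit, then the exponential map identifies a neighborhood of the zero section of $G\times_K V$ with a neighborhood of the orbit. The principal points form an open dense set, and at these points $K$ has the least possible dimension and acts trivially on $V$.

An element $Z$ of the Lie algebra of the stabilizer of $y$ acts linearly on the tangent space at $y$. The new half of Theorem \ref{T:criterion} is a lower bound for the rank of this action.

\begin{prop}\label{P:slice}
Let a compact Lie group $G$ act smoothly on a connected manifold $M$, and suppose that some point has finite stabilizer. If the vector field of a non-zero $Z\in\Fg$ vanishes at $y$, then
$$\rank(Z|T_yM)>\rank(\ad Z).$$
\end{prop}

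\begin{proof}
Choose an invariant metric. Let $Y$ be the component through $y$ of the zero set of $Z$. It is a submanifold whose tangent space at each point is the kernel of $Z$, so the rank in question is constant along $Y$. We may therefore assume that the stabilizer $K$ of $y$ has the least dimension among points of $Y$. Let $\Fk$ be its Lie algebra, and write $T_yM=\Fg/\Fk\oplus V$.

If $v\in V$ is small and $Zv=0$, then $\exp_y(v)$ lies in $Y$ and has stabilizer $K_v\subset K$. By minimality $\dim K_v=\dim K$, so all of $\Fk$ kills $v$. Thus the kernel of $Z$ on $V$ is the space of $\Fk$--fixed vectors. Its orthogonal complement $V_1$ is $\Fk$--invariant, and $\dim V_1=\rank(Z|V)$.

Points with finite stabilizer are dense in $M$, so $K_v$ is finite for some $v\in V$. Then $\Fk v$ has dimension $\dim\Fk$ and lies in $V_1$. Since $Z$ is a non-zero element of $\Fk$,
$$\rank(Z|V)\geq\dim\Fk>\rank(\ad Z|\Fk).$$
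Adding $\rank(Z|\Fg/\Fk)$ to both ends gives the result.
\end{proof}

For non-zero $Z\in\Ft$, let $\Phi_Z$ be the set of roots vanishing on $Z$ and $N_Z$ its complement. Following \cite{Wr}, call $Z$ \emph{maximally singular} if $\Phi_Z$ has co-rank one. These $Z$ are the non-zero multiples of Weyl conjugates of fundamental weights. It is convenient to count roots up to sign, so we put
$$N(Z)=\tfrac12|N_Z|,\qquad f_i(Z)=\tfrac12\max_{\sigma\in\W}|\sigma\Phi_i\cap N_Z|,\qquad d_i(Z)=N(Z)-f_i(Z).$$
Then $\delta$ is the minimum, over maximally singular $Z$, of
\begin{equation}\label{E:delta}
\sum_{i=1}^k d_i(Z)-N(Z)=(k-1)N(Z)-\sum_{i=1}^k f_i(Z).
\end{equation}

Call a non-zero $Z\in\Ft$ a \emph{witness} if it lies in the Lie algebra of the stabilizer of some principal point of $M$.

\begin{lem}\label{L:witness}
A singular tuple has a maximally singular witness. For any witness $Z$ there are $\sigma_1,\ldots,\sigma_k\in\W$ such that
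\begin{equation}\label{E:phi}
\sum_{i=1}^k\sum_{\alpha\in\sigma_i\Phi_i}\varphi(\alpha(Z))\geq(k-1)\sum_{\alpha\in\Phi}\varphi(\alpha(Z))
\end{equation}
for every $\varphi:\bR\to[0,\infty)$ with $\varphi(0)=0$. If equality holds for $\varphi(t)=t^2$, then it holds for every such $\varphi$.
\end{lem}

\begin{proof}
A singular tuple has a witness by Proposition \ref{P:stab}. Let $Z$ be a witness, lying in the stabilizer algebra $\Fs$ of the principal point $y=(y_1,\ldots,y_k)$. The $y_i$ belong to the centralizer $G_Z$, which is connected and has root system $\Phi_Z$. Hence $\Fs$ contains the whole subspace of $\Ft$ annihilated by $\Phi_Z$, and this subspace contains a maximally singular element. (This step is \cite[Lemma 2.3]{Wr}.)

Each $y_i$ is conjugate within $G_Z$ to an element of $T$, which must have the form $\sigma_ix_i$. So the eigenvalues of $Z$ on $T_yM$ are the numbers $\ii\alpha(Z)$ with $\alpha\in\sigma_iN_i$, $1\leq i\leq k$. As $y$ is principal, the non-zero ones are also the non-zero eigenvalues of $Z$ on $\Fg/\Fs$. It follows that the left side of \eqref{E:phi} minus the right side equals $\sum\varphi(\beta)$, where $\ii\beta$ runs over the eigenvalues of $\ad Z$ on $\Fs$. This gives both remaining claims.
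\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:criterion}}}]
Suppose that the tuple is open, and take any non-zero $Z\in\Ft$ and any $\sigma_i\in\W$. At the point $(\sigma_1x_1,\ldots,\sigma_kx_k)$, Proposition \ref{P:slice} reads $\sum_i|\sigma_iN_i\cap N_Z|>|N_Z|$. Hence $\delta\geq1$.

The other direction is Wright's theorem. It also follows from \eqref{E:phi}, applied to a maximally singular witness with $\varphi$ the indicator function of $\bR\setminus\{0\}$.
\end{proof}

Taking $\varphi(t)=t^2$ instead gives a test which involves no search over the Weyl group. If $\Sigma\subset\Phi$ is an irreducible subsystem, then invariance under its Weyl group gives a constant $b(\Sigma)$ with
$$\sum_{\alpha\in\Sigma^+}\alpha(Z)^2=b(\Sigma)|Z_\Sigma|^2,$$
where $Z_\Sigma$ is the projection of $Z$ to the span of $\Sigma$. Taking traces shows that $b(\Sigma)=\sum_{\alpha\in\Sigma^+}|\alpha|^2/\rank\Sigma$. This is the Coxeter number of $\Sigma$ when all its roots have squared length two.

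Put $b=b(\Phi)$. Let $b_i$ be the largest value of $b(\Sigma)$ on the irreducible components of $\Phi_i$, or zero if there are none. The components attaining it will be called \emph{top components}. We have $b_i<b$, because a proper subsystem of the irreducible system $\Phi$ cannot be orthogonal to all the remaining roots unless it is empty.

\begin{lem}\label{L:index}
If the tuple is singular, then $\sum_{i=1}^k(b-b_i)\leq b$, and in particular every $b_i$ is positive. Suppose that equality holds, and let $Z$ and $\sigma_i$ be as in \eqref{E:phi}. Then for each $i$ the witness $Z$ lies in the span of the top components of $\sigma_i\Phi_i$, and \eqref{E:phi} is an equality for all $\varphi$.
\end{lem}

\begin{proof}
The components of $\sigma_i\Phi_i$ are mutually orthogonal, so \eqref{E:phi} gives
$$(k-1)b|Z|^2\leq\frac12\sum_{i=1}^k\sum_{\alpha\in\sigma_i\Phi_i}\alpha(Z)^2\leq\sum_{i=1}^k b_i|Z|^2 .$$
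This is the stated inequality. It forces $b_i>0$ since $k\geq 2$ and each $b-b_j$ is positive. If $\sum(b-b_i)=b$, then both displayed inequalities are equalities. The second locates $Z$, and the first allows us to apply the last part of Lemma \ref{L:witness}.
\end{proof}

\section{Determination of open products in $Sp(n)$ and $SO(2n)$}\label{S:classical}

In this section $G$ is as in Theorem \ref{T:classical}. We use standard coordinates on $\Ft=\bR^n$, and put $m=2n$ and $p_i=m-q_i$. Every $p_i$ is at least $2$, and \eqref{E:elig} says that $\sum p_i\geq m$. Let $j$ be the antilinear map of $\bC^m$ which defines the real or quaternionic structure preserved by $G$.

For $x\in G$, let $2P\geq 2Q$ be the multiplicities of the eigenvalues $\pm1$, in some order, and let $s_1,\ldots,s_l$ be the multiplicities of the eigenvalues in the open upper half plane. The connected centralizer of $x$ is
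$$Sp(P)\times Sp(Q)\times\prod_\nu U(s_\nu)\quad\text{or}\quad SO(2P)\times SO(2Q)\times\prod_\nu U(s_\nu),$$
and its blocks partition the $n$ coordinates of $\Ft$.

The first lemma is the common eigenvector argument of \cite{GH2}.

\begin{lem}\label{L:elig}
If \eqref{E:elig} fails, then the tuple is singular.
\end{lem}

\begin{proof}
Given $y\in M$, choose an eigenspace of $y_i$ of dimension $q_i$ for each $i$. Their intersection $E$ has dimension at least $\sum q_i-(k-1)m>0$. There is a non-zero $v\in E$ orthogonal to $jv$. This is automatic for $Sp(n)$, and also if one of the chosen eigenvalues is not real. In the remaining case all $q_i$ are even, so $E$ is the complexification of a real space of dimension at least two, and again $v$ exists.

The operator which acts by $\ii$ on $v$, by $-\ii$ on $jv$, and by zero on their orthogonal complement lies in $\Fg$ and commutes with each $y_i$. Now apply Proposition \ref{P:stab}.
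\end{proof}

Call the tuple a \emph{quadratic pair} if $k=2$ and each $x_i$ has exactly two eigenvalues, both of multiplicity $n$. The next lemma reduces the problem to witnesses of a single shape. The counting inequality in its proof is that of \cite[Lemma 3.2]{Wr}.

\begin{lem}\label{L:complex}
A singular tuple which satisfies \eqref{E:elig} and is not a quadratic pair has a witness of the form $(\pm1,\ldots,\pm1)$.
\end{lem}

\begin{proof}
Fix $0<w<m$, with $w$ even in the symplectic case. The $j$--stable complex subspaces of dimension $w$ form a homogeneous space $\mathcal G$ of real dimension $w(m-w)$. Let $a_\zeta>0$ be the multiplicities of the eigenvalues $\zeta$ of $x_i$. The fixed set of $x_i$ in $\mathcal G$ is a finite union of products of Grassmannians. The piece on which the subspace meets the eigenspaces in dimensions $\theta_\zeta a_\zeta$ has real dimension
$$\sum_\zeta a_\zeta^2\theta_\zeta(1-\theta_\zeta)\leq q_i\sum_\zeta a_\zeta\theta_\zeta(1-\theta_\zeta)\leq\frac{q_i}{m}\,w(m-w).$$
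The last step uses the strict concavity of $\theta(1-\theta)$. Equality throughout requires $\theta_\zeta=w/m$ and $a_\zeta=q_i$ for all $\zeta$, and hence $q_i\leq n$.

Choose one piece $Y_i$ for each $i$. By \eqref{E:elig} their co-dimensions add up to at least $\dim\mathcal G$. Equality would give $\sum p_i=m$ with all $p_i\geq n$ and all multiplicities of $x_i$ equal, so the tuple would be a quadratic pair. Thus the sum exceeds $\dim\mathcal G$. The manifold
$$\{(g_1,\ldots,g_k,E)\in G^k\times\mathcal G: E\in g_iY_i\text{ for all }i\}$$
then has smaller dimension than $G^k$, so its projection to $G^k$ has measure zero.

We conclude that at some principal point $y$, the $y_i$ have no common invariant $j$--stable subspace other than $0$ and $\bC^m$. If a non-zero $Z\in\Fg$ commutes with these $y_i$, then the eigenspaces of $Z^2$ are invariant and $j$--stable, so $Z^2$ is scalar. Scaling and conjugating $Z$ gives the required witness.
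\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:classical} for $Sp(n)$}}]
By Lemma \ref{L:elig} we may assume that $\tau=\sum p_i-2n$ is non-negative. Let $Z=(1,\ldots,1)$, which is Weyl conjugate to every $(\pm1,\ldots,\pm1)$. Then $N(Z)=n(n+1)/2$, and for an element with block data $P,Q,s_\nu$,
$$f(Z)=\frac{P(P+1)}2+\frac{Q(Q+1)}2+\sum_\nu\left\lfloor\frac{s_\nu^2}4\right\rfloor .$$
With $q$ the largest multiplicity, put $e=q(n+1)-4f(Z)$. Using $n=P+Q+\sum s_\nu$, we find
\begin{equation}\label{E:e}
e=(P+1)(q-2P)+Q(q-2Q-2)+\sum_\nu\big(s_\nu(q-s_\nu)+\bar s_\nu\big),
\end{equation}
where $\bar s\in\{0,1\}$ is the parity of $s$. Four times \eqref{E:delta} equals $(n+1)\tau+\sum e_i$. We claim that the tuple is singular if and only if
\begin{equation}\label{E:sp}
(n+1)\tau+\sum_{i=1}^k e_i\leq 0 .
\end{equation}
Theorem \ref{T:criterion} shows that \eqref{E:sp} implies singularity. Lemmas \ref{L:complex} and \ref{L:witness} give the converse, except for quadratic pairs. Of these, $(U(n),U(n))$ is open by Lemma \ref{L:index}, since $b=2n+2$ and $b_i=n$. The others appear in item (1) and satisfy \eqref{E:sp}. This proves the claim.

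Every tuple in items (1)--(4) has $\tau=0$ and $\sum e_i\leq0$, by substitution in \eqref{E:e}. To see that there are no other solutions, note that for even $q$ the term $s(q-s)+\bar s$ vanishes when $s=q$. Otherwise it is at least $q$, with equality only if $s\in\{1,q-1\}$ or $(s,q)=(2,4)$. This gives (a) and (b) below.

\begin{enumerate}
\item[(a)] If $q>2P$, then $e>0$. If $e<0$, then $2P=2Q=q$ and all $s_\nu=q$. In that case $e=-q$ and $q$ is an even divisor of $n$.
\item[(b)] If $q=n$, then either $H=Sp(n/2)^2$ and $e=-n$, or $e\geq n$. Equality $e=n$ occurs only for $U(n)$, for $Sp(n/2)\times Sp(n/2-1)\times U(1)$, and for $Sp(2)\times U(2)$.
\item[(c)] If $p=2n-q<n$, then $e\geq p(n-p-1)$, with equality only for $H=Sp(q/2)\times Sp(p/2)$.
\end{enumerate}
For (c), observe that $q=2P$, so $H$ is contained in $Sp(q/2)\times Sp(p/2)$, for which $e=p(n-p-1)$. If $H$ is smaller, it omits a long root, and so has smaller $f(Z)$.

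Assume \eqref{E:sp}, and let $c$ be the number of negative $e_i$. By (a), each such index has $p_i\geq n$, $p_i$ even and $e_i\geq-n$.

If $c\geq3$, then $\tau\geq(c-2)n$ and $(n+1)\tau>cn$, which is impossible. If $c=2$, then $\tau\leq1$. This forces $k=2$ and $p_1=p_2=n$, so both groups are $Sp(n/2)^2$.

Suppose $c=1$, with $e_1<0$. Then $\tau=0$, so
$$\sum_{i\geq2}e_i\leq q_1=\sum_{i\geq2}p_i .$$
If $k=2$ and $q_1=n$, then (b) gives the rest of item (1) and the first pair of item (4). Otherwise $p_i\leq n-2$ for all $i\geq 2$, and (c) gives $e_i\geq p_i$. Equality must hold, so $p_i=n-2$ and $H_i=Sp(q_i/2)\times Sp(p_i/2)$. Now $n$ is even and is divisible by $q_1=(k-1)(n-2)$. Hence $n=4$ and $k\leq3$, and we obtain the rest of item (4).

Suppose $c=0$. Then $\tau=0$ and all $e_i=0$. By (b) and (c), for each $i$ either $p_i\geq n+1$, or else $n=2r+1$, $p_i=n-1$ and $H_i=Sp(r+1)\times Sp(r)$. If $k\geq3$, then $\sum p_i=2n$ forces $n=k=3$, which is the triple in item (3). If $k=2$, we may assume $p_1=n-1$ and $q_2=2r$. By (a) the second element has $P=r$, so $Q+\sum s_\nu=r+1$. If $Q=r$ we obtain item (2). If $Q<r$, every term of \eqref{E:e} must vanish, so all $s_\nu=2r$. Then $r=1$, and we obtain the pair in item (3).
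\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:classical} for $SO(2n)$}}]
The vectors $(\pm1,\ldots,\pm1)$ form two Weyl orbits, distinguished by the product of the coordinates, which we call the sign. They are maximally singular, with $N(Z)=n(n-1)/2$. When $n=4$, a group of type $U(4)$ or $U(2)^2$ centralizes vectors of this form. These all have the same sign, as the blocks have even size, and we call it the sign of the group. The conjugacy condition in item (6) says that all the $H_i$ have the same sign.

We first show that the listed tuples are singular. Since $H_1=U(n)$, we can choose $Z=(\pm1,\ldots,\pm1)$ with $f_1(Z)=\lfloor n^2/4\rfloor$. A block $SO(2P)$ contributes $P(P-1)/2$ to $f_2(Z)$ whatever the signs of its coordinates. A block $U(s)$ contributes $\lfloor s^2/4\rfloor$ for a suitable choice of signs. If there is an orthogonal block or a block $U(1)$, the overall sign can be corrected there at no cost. This gives $f_2(Z)=\lfloor(n-1)^2/4\rfloor$ for the last three groups in item (5). The value for $U(n)$ is at least as large, by inclusion. Since
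$$\left\lfloor\frac{n^2}4\right\rfloor+\left\lfloor\frac{(n-1)^2}4\right\rfloor=\frac{n(n-1)}2,$$
we get $\delta\leq 0$. In item (6), take $Z$ of the common sign. Then $N(Z)=6$, while $f(Z)=4$ for $U(4)$ and $f(Z)=2$ for $U(2)^2$. Again $\delta\leq0$, and Theorem \ref{T:criterion} applies.

By Lemma \ref{L:elig}, it remains to show that a singular tuple satisfying \eqref{E:elig} is listed. We have $b=2n-2$. Give a block $SO(a)$ the value $a-2$, a block $U(s)$ with $s\geq2$ the value $s$, and $U(1)$ the value $0$. Then $b_i$ is the largest value of a block of $H_i$, and $b-b_i\geq2$. The quadratic pair $(SO(n)^2,SO(n)^2)$ is open by Lemma \ref{L:index}, and the other quadratic pairs are listed. So Lemma \ref{L:complex} lets us assume that there is a witness $Z=(\pm1,\ldots,\pm1)$. By Lemma \ref{L:index}, all $b_i$ are positive and $\sum(b-b_i)\leq b$.

Suppose that this inequality is strict. If an orthogonal block attains $b_i$, then $b-b_i\geq p_i$. If a unitary block does, then $b-b_i\geq\max(p_i-2,n-2)$. Since $\sum p_i\geq b+2$, the second case occurs at least twice. It follows that $k=2$, and that the two unitary blocks have sizes adding up to at least $2n-1$. These pairs are in item (5).

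Suppose now that $\sum(b-b_i)=b$. No coordinate of $Z$ vanishes, so Lemma \ref{L:index} shows that every block of $H_i$ has value $b_i$. If there is only one block, then $H_i=U(n)$ and $b-b_i=n-2$. Otherwise there are at least two, each occupying at least $b_i/2+1$ coordinates, and so $b-b_i\geq n$. Equality holds here only for $SO(n)^2$ and, when $n=4$, for $SO(4)\times U(2)$ and $U(2)^2$. The numbers $b-b_i$ add up to $2n-2$, so they are either $n-2$ and $n$, or $2,2,2$ with $n=4$.

The tuple is therefore of a listed type, and only the sign condition in item (6) has to be checked. Let $J_i=(\pm1,\pm1,\pm1,\pm1)$ be annihilated by $\sigma_i\Phi_i$. Since $Z$ lies in the span of $\sigma_i\Phi_i$, it is orthogonal to $J_i$, so it differs from $J_i$ in exactly two coordinates. Hence every $H_i$ has the same sign as $Z$.
\end{proof}

\section{Determination of open products in the exceptional groups}\label{S:exceptional}

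Moving $x_i$ into the fundamental alcove, we may assume that $\Phi_i$ has as a basis a proper subset of the nodes of the extended Dynkin diagram. We number the nodes as in \cite{Bo}, write $\alpha_0$ for the extra node, and give long roots squared length two.

In type $E$ we have $b=h$ and $b_i=h_i$. The Coxeter numbers of $A_r$, $D_r$, $E_6$, $E_7$, $E_8$ are $r+1$, $2r-2$, $12$, $18$, $30$. The extended diagrams show that the possible values of $h_i$ are as follows.
$$\begin{array}{c|c|l}
\Phi&h&h_i\\ \hline
E_6&12&8\ (D_5),\quad 6\ (D_4,A_5),\quad 5\ (A_4),\quad 4\ (A_3),\quad\text{or less}\\
E_7&18&12\ (E_6),\quad 10\ (D_6),\quad 8\ (D_5,A_7),\quad 7\ (A_6),\quad 6\ (D_4,A_5),\quad\text{or less}\\
E_8&30&18\ (E_7),\quad 14\ (D_8),\quad 12\ (E_6,D_7),\quad\text{or less}
\end{array}$$
To decide the cases of equality in Lemma \ref{L:index} we use fourth powers.

\begin{lem}\label{L:quartic}
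Let $\Sigma$ be irreducible with all roots of squared length two, and let $Z$ be a unit vector in its span. The sum $\sum_{\alpha\in\Sigma^+}\alpha(Z)^4$ equals $9$, $12$, $18$ for $E_6$, $E_7$, $E_8$ respectively. It equals $6$ for $D_4$, exceeds $6$ for $D_r$ with $r\geq5$, and is at least $4$ for $A_r$.
\end{lem}

\begin{proof}
In standard coordinates the sum is $6+(2r-8)\sum z_a^4$ for $D_r$, and $3+(r+1)\sum z_a^4\geq4$ for $A_r$. In type $E$ every invariant quartic is a multiple of $|Z|^4$, and we find the multiple by evaluating at a root. In a simply laced irreducible system with Coxeter number $h'$, a root is non-orthogonal to exactly $2h'-3$ positive roots \cite[VI.1.11]{Bo}. So the multiple is $(16+2h'-4)/4$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:exceptional} in type $E$}}]
If $\sum h_i<(k-1)h$, the tuple is open by Lemma \ref{L:index}.

Suppose $\sum h_i>(k-1)h$. Since $h-h_i\geq h/3$, we have $k=2$. For $Z$ a root, $N(Z)=2h-3$ and $f_i(Z)\geq2h_i-3$. If $h_1+h_2\geq h+2$, this gives $\delta\leq0$. If $h_1+h_2=h+1$, the top components are $(D_5,A_4)$ in $E_6$ or $(E_6,A_6)$ in $E_7$. We treat these together with the two exceptions in the theorem.

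In $E_7$, keep $Z$ a root, so that $N(Z)=33$. A subdiagram $A_6$ or $A_7$ lies in the chain obtained by deleting $\alpha_2$. Its roots not orthogonal to $\alpha_2$ are those involving $\alpha_4$, and there are $12$ or $16$ positive ones respectively. Thus $f_1+f_2\geq21+12$ for $(E_6,A_6)$, and $f_1+f_2\geq17+16$ for $(D_6,A_7)$.

In $E_6$, let $Z$ be a weight of a $27$--dimensional representation. All its weights are Weyl conjugate, and $N(Z)=16$. The restriction of this representation to $D_5$ contains a half-spin representation. Its restrictions to $A_5$ and $A_4$ contain the exterior square of the standard representation or of its dual. So $f(Z)$ is at least $10$, $8$, $6$ for $D_5$, $A_5$, $A_4$ respectively, and $f_1+f_2\geq 16$ for $(D_5,A_4)$ and $(A_5,A_5)$. All four pairs have $\delta\leq 0$, and are singular by Theorem \ref{T:criterion}.

Finally suppose that $\sum h_i=(k-1)h$ and that we are not in one of the two exceptions. The possible top components are
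$$\begin{array}{ll}
E_6:&(D_5,D_5,D_5),\ (D_5,A_3),\ (D_4,D_4),\ (D_4,A_5),\\
E_7:&(E_6,E_6,E_6),\ (E_6,D_4),\ (E_6,A_5),\ (D_6,D_5),\\
E_8:&(E_7,E_6),\ (E_7,D_7).
\end{array}$$
Each $\Phi_i$ has only one top component $\Sigma_i$. This follows by comparing ranks, except for $A_3$ in $E_6$, where it holds because every such subdiagram contains the branch node. If the tuple were singular, Lemma \ref{L:index} would give a unit vector $Z$ in the span of every $\sigma_i\Sigma_i$ with
$$\sum_{i=1}^k\sum_{\alpha\in\sigma_i\Sigma_i^+}\alpha(Z)^4=(k-1)\sum_{\alpha\in\Phi^+}\alpha(Z)^4 .$$
By Lemma \ref{L:quartic}, the left side is strictly larger than the right in each of the ten cases. So these tuples are open.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:exceptional} in types $F_4$ and $G_2$}}]
The roots of $F_4$ are the vectors $\pm e_a\pm e_b$ and $\pm e_a$, which form $B_4$, together with the eight opposite pairs of vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$. A maximally singular $Z$ is either proportional to a root, with $N(Z)=15$, or has $\Phi_Z$ of type $A_2\times A_1$, with $N(Z)=20$.

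For $B_4$, counting the eight pairs gives $d(Z)=4$ for a long root and $d(Z)=5$ for a short root. When $N(Z)=20$ we have $d(Z)\geq6$. Indeed, the short roots of $\Phi_Z$ form $A_1$ or $A_2$, and $\alpha,\beta,\alpha+\beta$ cannot all have non-integer coordinates. Thus $d(Z)>N(Z)/4$ in all cases.

For every other $\Phi_i$ we claim that $f_i(Z)<N(Z)/2$. This is clear if there are at most seven positive roots, which leaves $B_3$, $C_3$ and $A_1\times C_3$. For the last two we have $b_i=4$ and $b=9$. The pair $(x_i,x_i)$ is then open by Lemma \ref{L:index}, and Theorem \ref{T:criterion} gives the claim. As $B_3$ has nine positive roots, only the case where $Z$ is a root needs checking. Up to permutations and signs, a root projects to its span as $0$, $(1,0,0)$, $\frac12(1,1,1)$ or $(1,1,0)$. These vectors are non-orthogonal to $0$, $5$, $6$, $7$ positive roots of $B_3$, and the claim follows.

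Consequently a tuple is open if it has two entries not of type $B_4$, or one such entry and two of type $B_4$, or four of type $B_4$. The triple $(B_4,B_4,B_4)$ is singular, since $3\cdot4\leq15$. There remain the pairs with $\Phi_1=B_4$, which are singular exactly when $f_2(Z)\geq d_1(Z)$ for some maximally singular $Z$.

If $\Phi_2$ has at least five positive roots, its set of nodes contains one of
$$\{0,1,2\},\quad\{1,2,3\},\quad\{2,3,4\},\quad\{0,2,3\},\quad\{0,1,3,4\}.$$
The long root $\alpha_1$ is non-orthogonal to $5$, $7$, $6$, $4$ positive roots of the first four systems. The long root $\alpha_2$ is non-orthogonal to $4$ positive roots of the last. So the pair is singular.

If $\Phi_2$ has at most four positive roots, singularity requires that it have exactly four and that some long root $Z$ be orthogonal to none of them. Then $\Phi_2$ is $B_2$ or $A_2\times A_1$. In these systems each root is orthogonal to another, so $Z\notin\Phi_2$. Hence $\alpha(Z)=\pm1$ for all $\alpha\in\Phi_2$. This is impossible, since $\Phi_2$ contains three roots $\alpha,\beta,\alpha+\beta$.

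In $G_2$ every maximally singular $Z$ has $N(Z)=5$. Counting positive roots gives $d\geq2$ for $A_2$, $d\geq3$ for $A_1\times A_1$, and $d\geq4$ for the other subsystems. The first two bounds are attained when $Z$ is a long root. Theorem \ref{T:criterion} now gives the stated list.
\end{proof}

\section{$L^2$--singular dichotomy and smoothness}\label{S:dich}

We may assume that $G$ is simply connected. Indeed, after lifting the $x_i$, the measure $\mu$ is the image of the corresponding measure on the universal cover, and a finite covering preserves membership in $L^p$ and $H^s$.

Let $\Lambda\subset\Ft$ be the weight lattice, let $e^\lambda(\exp X)=e^{\ii(\lambda,X)}$, and let $\rho$ be half the sum of the positive roots. For $\lambda\in\Lambda$ put
$$A_\lambda=\sum_{w\in\W}\sgn(w)e^{w\lambda},\qquad\psi_\lambda=A_\lambda/A_\rho,\qquad\Delta(\lambda)=\prod_{\alpha\in\Phi^+}(\lambda,\alpha^\vee).$$
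The function $\psi_\lambda$ is alternating in $\lambda$. For strictly dominant $\lambda$ it is the irreducible character of highest weight $\lambda-\rho$ and degree $\Delta(\lambda)/\Delta(\rho)$. Set $c(\lambda)=\int\psi_\lambda\,d\mu$. Then $c(\lambda)=0$ if $\Delta(\lambda)=0$, and otherwise Schur's lemma gives
\begin{equation}\label{E:c}
c(\lambda)=\left(\frac{\Delta(\rho)}{\Delta(\lambda)}\right)^{k-1}\prod_{i=1}^k\psi_\lambda(x_i).
\end{equation}

We need the usual evaluation of the Weyl character formula at a singular element, which also underlies \cite{GH1,GHS}. Let $\Delta_i(\lambda)$ be the product of $(\lambda,\alpha^\vee)$ over $\alpha\in\Phi_i\cap\Phi^+$. There is a constant $C_i\neq0$ such that
\begin{equation}\label{E:char}
\psi_\lambda(x_i)=C_i\sum_{w\in\W}\sgn(w)\,\Delta_i(w\lambda)\,e^\lambda(w^{-1}x_i).
\end{equation}
To see this, apply the differential operator $\Delta_i(\partial)$ to $A_\lambda=\psi_\lambda A_\rho$ at $x_i$. The lowest order term of $A_\rho(x_i\exp X)$ is a non-zero multiple of $\Delta_i(X)$, and $\Delta_i(\partial)\Delta_i$ is a positive constant.

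Since $c$ has polynomial growth, there is a distribution $F$ on $T$ with $\langle F,e^\lambda\rangle=c(\lambda)$ for all $\lambda$. By a \emph{wall} we mean a level set in $T$ of $e^\omega$, for a maximally singular $\omega\in\Lambda$. A function on $T$ is \emph{piecewise polynomial} if, for some finite union of walls, its lift to $\Ft$ is a polynomial on each component of the complement of the lifted walls. After adding walls we may assume that these components are bounded convex polytopes, finite in number modulo the kernel of $\exp$. In particular such a function is essentially bounded.

\begin{lem}\label{L:spline}
Off a finite union of walls, $F$ agrees with a piecewise polynomial function.
\end{lem}

\begin{proof}
List the positive coroots, each repeated $k-1$ times, as $v_1,\ldots,v_R$. Let $B$ be the image on $T$ of the signed measure $\prod_a(t_a-\frac12)\,dt$ on $[0,1]^R$ under $t\mapsto\exp(2\pi\sum t_av_a)$. For an integer $l$, the integral $\int_0^1(t-\frac12)e^{2\pi\ii lt}\,dt$ is $1/(2\pi\ii l)$ if $l\neq0$ and is zero if $l=0$. So $\langle B,e^\lambda\rangle$ equals $(2\pi\ii)^{-R}\Delta(\lambda)^{1-k}$ when $\Delta(\lambda)\neq0$, and vanishes otherwise. Thus $B$ is a multiple Bernoulli series.

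We recall why $B$ is piecewise polynomial. The image on $\Ft$ of the measure on the cube has a density, obtained by integrating a polynomial over the fibers of a surjective linear map. The faces of the cube whose images have empty interior map into finitely many translates of hyperplanes spanned by coroots. Each such hyperplane is orthogonal to a maximally singular weight. Over a component of the complement, the fibers are polytopes of constant combinatorial type whose vertices depend affinely on the base point. Triangulating them shows that the density is polynomial there. It has compact support, so its image on $T$ is piecewise polynomial.

By \eqref{E:c} and \eqref{E:char}, $c(\lambda)$ is $\langle B,e^\lambda\rangle$ times a finite sum of terms $Q(\lambda)e^\lambda(y)$, with $Q$ a polynomial and $y\in T$. Hence $F$ is a finite linear combination of translates of derivatives of $B$, and the lemma follows.
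\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:dich}}}]
If $\mu$ is not singular, it has a conjugation invariant density $u\in L^1(G)$. By the Weyl integration formula,
$$\int_T\psi_\lambda\,u\,|A_\rho|^2=|\W|\,c(\lambda)=\langle F,A_\lambda\rangle=\langle A_\rho F,\psi_\lambda\rangle .$$
The $\psi_\lambda$ span the $\W$--invariant trigonometric polynomials, so the invariant distributions $u|A_\rho|^2$ and $A_\rho F$ are equal. Lemma \ref{L:spline} now shows that $u\overline{A_\rho}$ agrees almost everywhere with a piecewise polynomial function, and so is bounded. Therefore
$$\int_G|u|^p\leq C^p\int_T|A_\rho|^{2-p}.$$

This is clearly finite for $p\leq2$. Its finiteness for $2<p<2+2/h$ is an estimate of Stanton and Tomas, used in the same way in \cite{HH}; here is a short proof. The set $\Phi$ is a disjoint union of $h$ bases of $\Ft$, namely the images of one basis under the powers of a Coxeter element \cite[VI.1.11, Proposition 33]{Bo}. Write $|A_\rho|^2=\prod_{\alpha\in\Phi}|1-e^\alpha|$ and group the factors according to these bases. Each basis defines a finite covering of a product of circles by $T$. So H\"older's inequality bounds the integral by a power of $\int_{S^1}|1-z|^{-h(p-2)/2}$, which is finite in the stated range.
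\end{proof}

The first display in this proof also shows that the bounded alternating function $u\overline{A_\rho}$ has the same Fourier coefficients as $F$. So for an open tuple, $F$ is a piecewise polynomial function on all of $T$. The Laplacian of $G$ has eigenvalue $|\lambda|^2-|\rho|^2$ on $\psi_\lambda$, so for $s\geq0$
\begin{equation}\label{E:sob}
\mu\in H^s(G)\iff\sum_{\lambda\in\Lambda}|\lambda|^{2s}|c(\lambda)|^2<\infty\iff F\in H^s(T).
\end{equation}
It remains to find the order of the jumps of $F$ across the walls.

\begin{lem}\label{L:jumps}
For an open tuple, every distributional derivative of $F$ of order at most $\delta-1$ is a piecewise polynomial function.
\end{lem}

\begin{proof}
Fix $\lambda\in\Lambda$ and a maximally singular $\omega\in\Lambda$. We claim that
\begin{equation}\label{E:decay}
c(\lambda+l\omega)=O(l^{-\delta})\qquad(l\to\infty).
\end{equation}
If a root of $\Phi_\omega$ vanishes on $\lambda$, the left side is zero. Otherwise $\Delta(\lambda+l\omega)$ has degree exactly $N(\omega)$ in $l$, while each $\Delta_i(w(\lambda+l\omega))$ has degree at most $f_i(\omega)$. The claim follows from \eqref{E:c}, \eqref{E:char} and \eqref{E:delta}.

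We induct on the order $r\leq\delta-1$, the case $r=0$ being known. A derivative of order $r\geq 1$ is a first derivative of a piecewise polynomial function. So it is the sum of a piecewise polynomial function and a finite complex measure $\nu$ carried by finitely many walls. By \eqref{E:decay} and the Riemann--Lebesgue lemma, $\int e^{\lambda+l\omega}d\nu\to0$ as $l\to\infty$. For the wall $Y=\{e^\omega=z\}$, dominated convergence gives, as in Wiener's lemma,
$$\int_Ye^\lambda\,d\nu=\lim_{L\to\infty}\frac1L\sum_{l=1}^Lz^{-l}\int_Te^{\lambda+l\omega}\,d\nu=0 .$$
This holds for every $\lambda$, so the restriction of $\nu$ to each wall is zero. Hence $\nu=0$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:sobolev}}}]
Translation by a small $X\in\Ft$ changes a piecewise polynomial function by $O(|X|^{1/2})$ in $L^2$ norm. Such a function therefore lies in $H^s(T)$ for all $s<\frac12$. Lemma \ref{L:jumps} and \eqref{E:sob} give the statement for $G$.

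Now take an open tuple in $\Fg$. Rescaling all the $X_i$ by the same factor changes neither $\delta$ nor the Sobolev regularity of $\mu$. Choose the factor small, and outside a countable set, so that $\exp$ is injective on the additive group generated by the Weyl conjugates of the $X_i$. Put $x_i=\exp X_i$. The Weyl conjugates of the $x_i$ then generate a torsion-free subgroup $\Gamma$ of $T$.

Dooley and Wildberger \cite{DW} proved that $\nu\mapsto\exp_*(J\nu)$ takes convolution of compactly supported invariant measures on $\Fg$ to convolution on $G$. Here $J$ is the analytic square root of the Jacobian of $\exp$ with $J(0)=1$. So this map sends the measure of $(X_1,\ldots,X_k)$ to a non-zero multiple of the measure of $(x_1,\ldots,x_k)$. Near the origin $\exp$ is a diffeomorphism and $J$ does not vanish, so the two measures have the same Sobolev regularity. It remains to show that the series in \eqref{E:sob} diverges at $s=\delta-\frac12$.

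Choose a maximally singular $\omega\in\Lambda$ at which \eqref{E:delta} equals $\delta$. Let $R_{i,w}(\lambda)$ be the coefficient of $l^{f_i(\omega)}$ in $\sgn(w)\Delta_i(w(\lambda+l\omega))$. It is a polynomial invariant under translation by $\omega$, and by the definition of $f_i$ it is non-zero for some $w$. Put
$$P_i(\lambda)=\sum_{w\in\W}R_{i,w}(\lambda)e^\lambda(w^{-1}x_i),\qquad P=\prod_{i=1}^kP_i .$$
If $w^{-1}x_i=w'^{-1}x_i$, then $w'w^{-1}$ fixes $X_i$, and so lies in the Weyl group of $\Phi_i$. Since $\Delta_i$ is alternating under this group, $R_{i,w}=R_{i,w'}$. Thus the terms of $P_i$ with a common exponential do not cancel.

Distinct characters of $\Lambda$ are linearly independent over the polynomials. So the functions $\sum_{y\in\Gamma}Q_y(\lambda)e^\lambda(y)$, with finitely many non-zero polynomials $Q_y$, form a copy of the group ring of $\Gamma$ over a polynomial ring. This is an integral domain, because $\Gamma$ is free abelian. Hence $\Delta P\neq0$, and we can fix $\lambda\in\Lambda$ with $\Delta(\lambda)P(\lambda)\neq0$. By \eqref{E:c} and \eqref{E:char} there is a constant $C\neq0$ such that
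$$c(\lambda+l\omega)=C\,l^{-\delta}\big(P(\lambda+l\omega)+O(1/l)\big).$$

As a function of $l$, $P(\lambda+l\omega)$ is a finite sum $\sum a_\nu z_\nu^l$ with distinct $z_\nu$ of modulus one. It does not vanish at $l=0$, so its mean square $\sum|a_\nu|^2$ is positive. Partial summation now shows that $\sum_l l^{2\delta-1}|c(\lambda+l\omega)|^2$ diverges, as required.
\end{proof}

\end{document}
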